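\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\hp}{\mathcal{H}^2}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{T}{Theorem}[section]
\newtheorem{TP}[T]{Proposition}
\newtheorem{TL}[T]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{TE}[T]{Example}
\newtheorem{TR}[T]{Remark}

\begin{document}
\title{An index count for compact toric anti-self-dual orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujiki and Wright that a torus invariant anti-self-dual conformal structure on a compact 4-orbifold of positive Euler characteristic is one of Joyce's. The argument takes place on the two-dimensional orbit space. A Poincar\'e--Hopf count determines the topology, Stokes' theorem shows that the action is surface-orthogonal, and the maximum principle identifies the conformal structure.
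\end{abstract}
\maketitle

\section{Introduction}
On an oriented Riemannian 4-manifold the Weyl curvature has a self-dual and an anti-self-dual half. The vanishing of the first half depends only on the conformal class, which is then called \emph{anti-self-dual}.

Joyce \cite{J95} found a linear construction of examples invariant under the torus $F=\R^2/\Z^2$. Write $t_1,t_2$ for the coordinates on $F$, $u\wedge v$ for the determinant of $u,v\in\R^2$, and $\hp$ for the half-plane $\{\zeta=x+iy:y>0\}$. If $P,Q:\hp\to\R^2$ satisfy $P\wedge Q>0$ and
\begin{equation}\label{Joyce equations}
P_x=Q_y,\qquad P_y+Q_x=P/y,
\end{equation}
then the following metric on $\hp\times F$ is anti-self-dual:
\begin{equation}\label{Joyce metric}
\frac{dx^2+dy^2}{y^2}+\frac{(P_2\,dt_1-P_1\,dt_2)^2+(Q_2\,dt_1-Q_1\,dt_2)^2}{(P\wedge Q)^2}.
\end{equation}
The compact examples come from real numbers $\zeta_2<\dots<\zeta_k$ and vectors $u_1,\dots,u_k\in\Z^2$, where $k\geq2$ and
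\begin{equation}\label{convexity}
u_l\wedge u_j>0\quad\text{whenever } j<l.
\end{equation}
In the normalization of \cite{W08}, one takes
\begin{equation}\label{Joyce solution}
Q+iP=\frac1{4\pi}\Big(u_1+u_k+\sum_{j=2}^k\frac{\zeta-\zeta_j}{|\zeta-\zeta_j|}\,(u_j-u_{j-1})\Big)
\end{equation}
and compactifies $\hp\times F$ by collapsing the circle generated by $u_j$ over the $j$th interval of $\R\setminus\{\zeta_2,\dots,\zeta_k\}$. Joyce treated the case where the result is a manifold, and Calderbank and Singer \cite{CS04} noted the extension to orbifolds.

Joyce conjectured that there are no further examples on compact manifolds of positive Euler characteristic. Fujiki \cite{F00} proved this, and Wright \cite[Theorem A]{W08} proved the following orbifold version. As usual, orbifolds are connected and actions are effective.

\begin{TheoremA}[Fujiki, Wright]
Let $M$ be a compact oriented 4-orbifold with $\chi_{orb}(M)>0$, carrying an anti-self-dual conformal structure that is preserved by an action of $F$. Then:
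\begin{enumerate}
\item $M$ is, equivariantly, the quotient of a simply-connected orbifold with a 2-torus action by a finite subgroup of that torus;
\item the intersection form of $M$ is negative-definite;
\item $M$ is equivariantly conformally diffeomorphic to Joyce's compactification of \eqref{Joyce metric}, with $P$ and $Q$ given by \eqref{Joyce solution} for data satisfying \eqref{convexity}.
\end{enumerate}
\end{TheoremA}

Wright deduced from this a classification of toric ALE scalar-flat K\"ahler orbifolds; we do not revisit that deduction. Both \cite{F00} and \cite{W08} rest on a global study of the orbit closures of the complexified torus in the twistor space. In \cite{W08} this is followed by the construction of meromorphic data on twistor lines, the recovery of the metric from these data, and a microtwistor correspondence. The purpose of this article is to prove Theorem A without any of these steps.

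On the orbit space $N=M/F$, anti-self-duality gives three first-order equations for complex functions $a,b,c$. The first says that $\bar b$ defines a vector field whose zeros have positive index. The sum of these indices is $\chi(N)-w$, where $w$ is the number of half-turns made by the isotropy line along $\partial N$. A fixed point of the action forces $w\geq1$. So $N$ is a disc, $w=1$, and $b$ has no zeros. The first two facts lead to (i) and (ii). The third allows us to divide by $b$, and the identity $(c^2/\bar b)_{\bar z}=-6|c|^2$ then shows that $c=0$. This means that the action is \emph{surface-orthogonal}: the planes orthogonal to the orbits are integrable.

The three equations are the spinor-vortex equations of Calderbank and Mason, published in \cite{C14}; the corresponding local twistor theory was developed independently by Donaldson and Fine \cite{DF06}. The local passage from $c=0$ to \eqref{Joyce equations} is due to Joyce \cite{J95}. Identifying a toric metric through the boundary values of a linear equation on $\hp$ is also an established method. It was used by Calderbank and Singer \cite{CS06} for Einstein metrics, and by Sena-Dias \cite{SD19} and Weber \cite{We21} for K\"ahler metrics; in those settings surface-orthogonality is automatic. To our knowledge, the new points here are the index count, which follows the pattern of Hopf's argument for constant mean curvature spheres, and the use of $c^2/\bar b$.

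We prove all the special facts that we need, including the three equations. Beyond classical results on surfaces and basic orbifold theory \cite{S56,S57,HS91}, we quote only the local integrability theorem of Atiyah, Hitchin and Singer \cite{AHS78} and Whitney's theorem on even functions \cite{Wh43}.

Section \ref{orbit space} describes $N$ near its boundary. In Section \ref{reduction} we derive the equations and find the boundary behaviour of their solutions. Section \ref{count} contains the index count, and Section \ref{conformal structure} determines $P$ and $Q$. The three parts of Theorem A are deduced in Section \ref{proof}.

\section{The orbit space}\label{orbit space}
\subsection{Orbit types}
Let $M$ be as in Theorem A, and average over $F$ to obtain an invariant metric $g$ in the conformal class. We write $\f=\R^2$ and $\Lambda=\Z^2$, and regard elements of $\f$ as Killing fields.

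In an orbifold chart about $p\in M$, let $V$ be the normal space to the orbit at $p$. Let $K$ be the compact group of isometries of the chart that fix $p$ and cover elements of $F$; it is an extension of the stabilizer of $p$ by the orbifold structure group. By the slice theorem (see \cite{HS91}), $N=M/F$ is locally $V/K$. The group $K$ preserves the orientation and each field in $\f$. Hence it embeds in $SO(V)$ and centralizes its identity component, a torus of dimension $\dim V-2$. Since a maximal torus of $SO(V)$ is its own centralizer, there are three cases:
\begin{description}
\item[Interior points] $V=\C$ and $K=\Z_m$. If $m>1$ we speak of a \emph{cone point}.
\item[Edge points] $V=\R\oplus\C$ and $K=S^1$.
\item[Corners] $V=\C^2$ and $K=S^1\times S^1$.
\end{description}
Thus $N$ is a compact connected surface with corners. We denote its interior by $N^\circ$ and the preimage of $N^\circ$ by $M^\circ$. We orient $N$ so that a positive basis of $TN^\circ$ followed by a positive basis of $\f$ is positive on $M$.

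\emph{There is at least one corner.} Otherwise a generator of a dense subgroup of $F$ would be a vector field without zeros, and Satake's Poincar\'e--Hopf theorem \cite{S57} would give $\chi_{orb}(M)=0$.

\subsection{Adapted charts}
About a point over $\partial N$, the exponential map of $V$ and the action provide an orbifold chart, centred at the point, with coordinates
\[
(r_1,\theta_1,r_2e^{i\theta_2})\in\R^2\times\C\quad\text{(edge)},\qquad
(r_1e^{i\theta_1},r_2e^{i\theta_2})\in\C^2\quad\text{(corner)},
\]
in which $X_j=\partial/\partial\theta_j$ $(j=1,2)$ is a basis of $\f$. We can arrange that $(r_1,r_2)$ and $(X_1,X_2)$ are positively oriented, and we call any such chart \emph{adapted}. Put
\[
\rho_2=r_2,\quad u^+=2\pi X_2,\qquad
(\rho_1,u^-)=\begin{cases}(1,\ u^+)&\text{(edge)},\\ (r_1,\ -2\pi X_1)&\text{(corner)}.\end{cases}
\]
The time-one flows of $u^\pm$ are trivial, so $u^\pm\in\Lambda$. Up to sign, $u^+$ is constant along an edge; it is the \emph{weight} of that edge. When $\partial N$ is traversed positively, $u^-$ and $u^+$ are the weights before and after a corner, and
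\begin{equation}\label{corner sign}
u^+\wedge u^->0\quad\text{at a corner}.
\end{equation}

Let $S$ be the real slice $\theta_1=\theta_2=0$, on which we allow the $r_j$ to take either sign. Rotations through $\pi$ induce on $S$ the reflection $r_2\mapsto-r_2$ and, at a corner, also $r_1\mapsto-r_1$. A tensor on $S$ preserved by these reflections will be called \emph{even}. Along $S$, the vectors $\partial/\partial r_j$ and $E_j=X_j/\rho_j$ are the four Cartesian coordinate fields of the chart, so they form a smooth frame. Where $\rho_1\rho_2\neq0$, we define the quotient metric $g_N$ and 1-forms $A_j$ on $S$ by
\[
g=g_N+\sum_{j,l}g(X_j,X_l)(d\theta_j+A_j)(d\theta_l+A_l).
\]

\begin{TL}\label{smoothness}
The metric $g_N$ and the forms $A_j$ extend to a smooth even metric and smooth even forms on $S$. Where $\rho_j=0$, we have $E_1\perp E_2$ and $|E_j|_g=|\partial/\partial r_j|_{g_N}$.
\end{TL}
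\begin{proof}
The orthogonal projection of $v\in TS$ to the span of $E_1,E_2$ is $\sum\alpha_j(v)E_j$, for smooth 1-forms $\alpha_j$. Then $g_N(v,v)=|v-\sum\alpha_j(v)E_j|^2$ is smooth and positive-definite, and $A_j=\alpha_j/\rho_j$. At a point where $\rho_j=0$, the flow of $X_j$ rotates the pair $\partial/\partial r_j,E_j$ and fixes the other two coordinate vectors. So the members of this pair have equal length, and are orthogonal to each other and to the other two. This gives the last assertion. It also shows that $\alpha_j=0$ where $\rho_j=0$, so $A_j$ is smooth. Evenness follows from the invariance of $g$.
\end{proof}

\subsection{Boundary coordinates}
The metric $g_N$ makes $N^\circ$ a Riemann surface. A \emph{boundary coordinate} at a boundary point of a bordered Riemann surface is a holomorphic chart $\zeta=x+iy$, centred at the point, with values in $\{y\geq0\}$.

\begin{TL}\label{charts}
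The complex structure on $N^\circ$ extends to make $N$ a bordered Riemann surface. For each boundary coordinate $\zeta$ there is an adapted chart in which $z=r_1+ir_2$ satisfies $\zeta=z$ (edge) or $\zeta=z^2$ (corner). If the action is surface-orthogonal, we can also arrange that $A_1=A_2=0$.
\end{TL}
\begin{proof}
By Whitney's theorem \cite{Wh43}, a smooth function that is even in a variable $r$ is a smooth function of $r^2$ and the remaining variables. So even functions on $S$ extend to smooth invariant functions on the chart. We therefore obtain another adapted chart if we add to the $\theta_j$ even functions vanishing at $0$. The same holds if we change $(r_1,r_2)$ by a local diffeomorphism of $(S,0)$ that commutes with the reflections and has positive diagonal derivative at $0$, because each reflected coordinate is then multiplied by a positive even function.

Averaging an isothermal coordinate of $g_N$ over the reflections, we can thus make $z$ isothermal. We take $z$ on edges and $z^2$ at corners as charts of $N$; they are compatible by Schwarz reflection. Any other boundary coordinate is $f(z)$ or $f(z^2)$, where $f$ is a real power series with $f(0)=0$ and $f'(0)>0$. It is realized by changing $z$ to $f(z)$ or to $z\,(f(z^2)/z^2)^{1/2}$.

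Finally, surface-orthogonality means that $dA_j=0$. Then $A_j=dh_j$ with $h_j$ even and $h_j(0)=0$, and we replace $\theta_j$ by $\theta_j+h_j$.
\end{proof}

\section{The reduced equations}\label{reduction}
\subsection{The equations in the interior}
Let $z=x+iy$ be a holomorphic coordinate on $N^\circ$; near a cone point we work on the uniformizing disc. Let $D$ be the lift of $\partial/\partial z$ orthogonal to the orbits. A \emph{frame} for $z$ is a smooth $\f\otimes\C$-valued function $\Phi=\frac12(e_3-ie_4)$ of $z$ such that $e_3,e_4$ is a positive orthogonal basis of the tangent space to the orbit, with both vectors of length $|\partial/\partial x|_{g_N}$. We define complex functions $a,b,c$ by
\begin{equation}\label{abc}
\Phi_z=a\Phi+b\bar\Phi,\qquad [D,\bar D]=\bar c\,\bar\Phi-c\,\Phi.
\end{equation}
The action is surface-orthogonal exactly when $c=0$. The frames for another coordinate $z'$ are $e^{i\alpha}|dz/dz'|\,\Phi$ with $\alpha$ real, and \eqref{abc} gives
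\begin{equation}\label{gauge}
b'\,dz'=e^{2i\alpha}\,b\,dz,\qquad |c'|\,|dz'|=|c|\,|dz|.
\end{equation}

\begin{TL}[Calderbank--Mason, see \cite{C14}]\label{equations}
The functions $a,b,c$ satisfy
\begin{equation}\label{vortex}
b_z=2ab,\qquad c_{\bar z}=\bar ac-3\bar b\bar c,\qquad a_{\bar z}+\bar a_z=4|b|^2-2|c|^2.
\end{equation}
\end{TL}
\begin{proof}
For $\lambda\in\C$, the vectors $\bar D+\lambda\Phi$ and $\bar\Phi-\lambda D$ span the $(0,1)$-space of a positively oriented orthogonal complex structure. By \cite{AHS78}, anti-self-duality is equivalent to integrability of the natural almost complex structure on the bundle of such structures. The $(0,1)$-vectors on this bundle are spanned by $\partial_{\bar\lambda}$ and
\[
L_1=\bar D+\lambda\Phi+m_1\partial_\lambda,\qquad L_2=\bar\Phi-\lambda D+m_2\partial_\lambda,
\]
for some functions $m_1,m_2$. Put $p=\bar a+\bar c\lambda+b\lambda^2$ and $q=\bar b-c\lambda+a\lambda^2$. Since $[D,\Phi]=\Phi_z$ and $[\Phi,\bar\Phi]=0$, we find
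\[
[L_1,L_2]=(q-m_2)\Phi+p\bar\Phi-m_1D+(L_1m_2-L_2m_1)\partial_\lambda.
\]
There is no $\bar D$ or $\partial_{\bar\lambda}$ term, so integrability forces $[L_1,L_2]=pL_2$. Hence $m_2=q$, $m_1=\lambda p$ and $L_1q-L_2(\lambda p)=pq$. The last equation reads
\[
q_{\bar z}+\lambda^2p_z+\lambda(pq_\lambda-qp_\lambda)=2pq,
\]
and the coefficients of $1$, $\lambda$ and $\lambda^2$ give \eqref{vortex}.
\end{proof}

\subsection{Behaviour at the boundary}
The next lemma contains all the information about the boundary that we need. It does not use anti-self-duality.

\begin{TL}\label{boundary}
Each boundary coordinate $\zeta=x+iy$ has a frame, defined for small $\zeta$ with $y>0$, such that as $\zeta\to0$
\[
4iyb\to1,\qquad c=O(1),\qquad
2iy\Phi=\frac1{4\pi}\Big(u^++u^-+\frac{\zeta}{|\zeta|}(u^+-u^-)\Big)+o(1).
\]
\end{TL}
\begin{proof}
Take the chart of Lemma \ref{charts}. By Lemma \ref{smoothness}, after rescaling $\theta_1$ in the edge case, $E_1$ and $E_2$ are orthogonal and of length $|\partial/\partial r_1|_{g_N}$ at the origin. The Gram--Schmidt process therefore gives a frame $\Phi_0=\phi_1E_1+\phi_2E_2$ for $z$, where the $\phi_j$ are smooth on $S$ and $(\phi_1,\phi_2)=\frac12(1,-i)$ at the origin. Since $(E_j)_z=-(\log\rho_j)_zE_j$, this frame has
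\[
b_0=\frac{\Phi_0\wedge(\Phi_0)_z}{\Phi_0\wedge\bar\Phi_0}
=\frac{\phi_1\phi_2}{\phi_2\bar\phi_1-\phi_1\bar\phi_2}\Big(\log\frac{\rho_2}{\rho_1}\Big)_z+O(1),
\]
and the coefficient of the logarithmic derivative tends to $\frac12$. Also
\[
[D,\bar D]=-\sum_j dA_j(\partial_z,\partial_{\bar z})\,\rho_jE_j,
\]
so $c_0=O(\rho_1+\rho_2)$ by Lemma \ref{smoothness}.

At an edge point take $\Phi=\Phi_0$. The logarithmic derivative is $1/(2iy)$ and $2iy\Phi\to X_2$, as required.

At a corner $y=2r_1r_2$, and the logarithmic derivative is $\bar z/(iy)$, which tends to infinity. Take $\Phi=\Phi_0/(2\bar z)$, which is a frame for $\zeta=z^2$. By \eqref{gauge}, $b=b_0/(2\bar z)$ and $|c|=|c_0|/|2z|$, which gives the first two claims. For the third,
\[
2iy\Phi=\frac{ir_2X_1+r_1X_2}{\bar z}+o(1)=\frac12\Big(X_2-X_1+\frac z{\bar z}(X_2+X_1)\Big)+o(1),
\]
and $z/\bar z=\zeta/|\zeta|$.
\end{proof}

\section{The index count}\label{count}
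\begin{TP}\label{disc}
The surface $N$ is a disc without cone points, and $b$ vanishes nowhere. If the edges are numbered $1,\dots,k$ in the positive direction, the signs of their weights $u_1,\dots,u_k$ can be chosen so that \eqref{convexity} holds.
\end{TP}
\begin{proof}
Fix a non-zero $X\in\f$, and use the frames in which $e_4$ is a positive multiple of $X$. By \eqref{gauge}, $\beta=b\,dz$ is then a global 1-form on the orbifold $N^\circ$. Let $Y$ be the vector field dual to $\operatorname{Re}\beta$. In a holomorphic coordinate, $Y$ is a positive multiple of $\bar b$. By Lemma \ref{boundary}, it has no zeros near $\partial N$.

\emph{The indices are positive.} Locally we can solve $h_z=2a$. The first equation in \eqref{vortex} then says that $e^{-\bar h}\bar b$ is holomorphic. Since $N^\circ$ is connected and $Y\not\equiv0$, the zeros of $Y$ are isolated and have positive index. On the uniformizing disc of a cone point, $Y$ is $\Z_m$-invariant, so it vanishes at the centre, with some index $n\geq1$. Its image under $z\mapsto z^m$ has index $1+(n-1)/m$. Thus, on the underlying surface, every zero of $b$ and every cone point has index at least $1$.

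\emph{The boundary term.} On a collar of the bordered Riemann surface $N$, choose a nowhere zero vector field $\nu$ that is an inward normal along $\partial N$. Let $2\alpha=-\arg\beta(\nu)$ be the angle from $\nu$ to $Y$, and let $\gamma$ be a copy of $\partial N$ pushed slightly inwards. The Poincar\'e--Hopf formula for a surface with boundary is
\begin{equation}\label{Hopf}
\sum\operatorname{ind}Y=\chi(N)+\frac1\pi\oint_\gamma d\alpha.
\end{equation}
Multiplying our frame by $e^{i\alpha}$ rotates $e_3,e_4$ through $\alpha$. By \eqref{gauge}, it produces the frame, unique up to sign, for which $b\,dz(\nu)>0$. Let $\ell\subset\f$ be the line spanned by the new $e_4$. Then $\alpha$ is the angle from $\R X$ to $\ell$ in the orbit metric. The inner products on $\f$ form a convex set, so by homotopy $\oint_\gamma d\alpha$ is also the total Euclidean angle through which $\ell$ turns along $\gamma$.

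In the frame of Lemma \ref{boundary}, the argument of $b\,d\zeta(\nu)$ tends to $0$. That frame therefore agrees with the rotated one up to sign and a factor $1+o(1)$. As $\operatorname{Re}(2iy\Phi)=ye_4$, the line $\ell$ is spanned by
\begin{equation}\label{segment}
\tfrac12(1+\cos\psi)\,u^++\tfrac12(1-\cos\psi)\,u^-+o(1),\qquad\psi=\arg\zeta.
\end{equation}
In particular, $\ell$ extends continuously to each open edge, where it is the constant line spanned by the weight. So we can deform $\gamma$ to run along the edges and to pass each corner on a small semicircle. On such a semicircle $\psi$ goes from $\pi$ to $0$, and \eqref{segment} stays uniformly close to the segment from $u^-$ to $u^+$, which misses the origin. By \eqref{corner sign}, $\ell$ turns \emph{clockwise} there, through the angle in $(0,\pi)$ between $u^-$ and $u^+$.

\emph{The count.} The total turning is $-\pi w$ for an integer $w$, and $w\geq1$ because there is a corner. A connected surface with non-empty boundary has $\chi\leq1$, so \eqref{Hopf} gives
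\[
0\leq\sum\operatorname{ind}Y=\chi(N)-w\leq0.
\]
Hence $N$ is a disc, there are no zeros or cone points, and $w=1$. Choose the signs successively so that $u_j\wedge u_{j-1}>0$ for $j=2,\dots,k$. Since $w=1$, the sequence $u_1,\dots,u_k,-u_1$ turns clockwise through a total angle of $\pi$, and \eqref{convexity} follows.
\end{proof}

\begin{TE}
For the standard action on $S^4$ there are two corners, each contributing a right angle, so $w=\chi(N)=1$. By contrast, let $F$ act on $S^1\times S^3\subset S^1\times\C^2$ by rotating $S^1$ and the coordinate $z_1$. Here $\chi_{orb}=0$, and $N$ is a hemisphere without corners, so $w=0$ and there must be exactly one zero. Indeed, if $X$ rotates $z_1$ then $\beta=\frac12\partial\log|z_1|$, which vanishes only at the pole.
\end{TE}

\section{The conformal structure}\label{conformal structure}
\subsection{Surface-orthogonality}
\begin{TL}\label{orthogonal}
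The function $c$ vanishes identically.
\end{TL}
\begin{proof}
By Proposition \ref{disc} and uniformization, the bordered Riemann surface $N$ is the disc $|z|\leq1$. Take a global frame for $z$. Since $b$ has no zeros, $c^2/\bar b$ is smooth on the open disc. It tends to $0$ at the boundary, by Lemma \ref{boundary} and \eqref{gauge}. The first two equations in \eqref{vortex} give
\[
\Big(\frac{c^2}{\bar b}\Big)_{\bar z}=\frac{2c(\bar ac-3\bar b\bar c)-2\bar ac^2}{\bar b}=-6|c|^2.
\]
By Stokes' theorem,
\[
-12i\int_{|z|<r}|c|^2\,dx\,dy=\oint_{|z|=r}\frac{c^2}{\bar b}\,dz\longrightarrow0\qquad\text{as }r\to1.\qedhere
\]
\end{proof}

\subsection{Joyce's equations}
From now on we identify $N$ with $\hp\cup\R\cup\{\infty\}$, with coordinate $\zeta=x+iy$. We place the corners at $\zeta_1=\infty$ and $\zeta_2<\dots<\zeta_k$, with the $j$th edge starting at $\zeta_j$. The boundary coordinates we use are $\zeta-\xi$ at $\xi\in\R$ and $-1/\zeta$ at $\infty$. Under these changes of coordinate $y|b|$ is unchanged, and $y\Phi$ changes only by a factor of modulus one.

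\begin{TL}\label{Joyce frame}
There is a frame for $\zeta$ with $4iyb=1$ on $\hp$. In this frame, the real vectors defined by $Q+iP=2iy\Phi$ satisfy \eqref{Joyce equations} and $P\wedge Q>0$.
\end{TL}
\begin{proof}
By Lemma \ref{boundary}, $h=\log(4y|b|)$ tends to $0$ at every point of $\partial N$. Since $c=0$, \eqref{vortex} gives $(\log|b|)_{\zeta\bar\zeta}=a_{\bar\zeta}+\bar a_\zeta=4|b|^2$, and so
\[
4y^2h_{\zeta\bar\zeta}=e^{2h}-1.
\]
Thus $h$ has neither a positive maximum nor a negative minimum, and $h=0$. As $\hp$ is simply-connected, \eqref{gauge} lets us rotate the frame so that $b=-i/(4y)$. Then $a=b_\zeta/(2b)=i/(4y)$. Since $P=ye_3$ and $Q=ye_4$, we have $P\wedge Q>0$ and
\[
(Q+iP)_\zeta=\Phi-\tfrac12(\Phi-\bar\Phi)=\frac P{2y}.
\]
The real and imaginary parts of this equation are \eqref{Joyce equations}.
\end{proof}

\subsection{Uniqueness of the solution}
For $t\in\R$, direct differentiation shows that $Q+iP=(\zeta-t)/|\zeta-t|$ is a scalar solution of \eqref{Joyce equations}. These solutions also serve as barriers.

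\begin{TL}\label{Liouville}
Let $(P,Q)$ be a bounded real-valued solution of \eqref{Joyce equations}, and suppose that $Q\to0$ at every point of $\R\setminus\{\zeta_2,\dots,\zeta_k\}$. Then $P=Q=0$.
\end{TL}
\begin{proof}
Eliminating $P$ gives $Q_{xx}+Q_{yy}=Q_y/y$, an equation obeying the maximum principle. For $s<t$, another solution is
\[
B_{s,t}=\frac{x-s}{|\zeta-s|}-\frac{x-t}{|\zeta-t|}.
\]
It takes values in $[0,2]$, tends to $2$ on the interval $(s,t)$, and tends to $0$ at $\infty$. Hence
\[
B_\epsilon=2-B_{-1/\epsilon,1/\epsilon}+\sum_{j=2}^kB_{\zeta_j-\epsilon,\zeta_j+\epsilon}
\]
is a non-negative solution whose lower limit at each of $\zeta_1,\dots,\zeta_k$ is at least $2$. The maximum principle gives $|Q|\leq B_\epsilon\sup|Q|$. But $B_\epsilon\to0$ pointwise on $\hp$ as $\epsilon\to0$, so $Q=0$. By \eqref{Joyce equations}, $P$ is then a constant multiple of $y$, and it vanishes because it is bounded.
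\end{proof}

\begin{TP}\label{solution}
After replacing $\Phi$ by $-\Phi$ if necessary, the functions $P,Q$ of Lemma \ref{Joyce frame} are given by \eqref{Joyce solution}.
\end{TP}
\begin{proof}
By Lemma \ref{boundary}, $Q+iP$ is bounded near each point of $\partial N$, and hence on $\hp$. Near a point of $\R$, our frame is $e^{i\alpha}$ times the frame of that lemma, where $e^{2i\alpha}\to1$ by \eqref{gauge}. Half-discs are connected, so $e^{i\alpha}$ has a limit $\pm1$. It follows that $Q$ extends continuously to the $j$th open edge with a constant value $\varepsilon_ju_j/2\pi$, where $\varepsilon_j=\pm1$. It also follows that $(\varepsilon_{j-1}u_{j-1},\varepsilon_ju_j)=\pm(u^-,u^+)$ at the corner $\zeta_j$, for $j\geq2$. Comparing \eqref{corner sign} with \eqref{convexity} gives $\varepsilon_{j-1}=\varepsilon_j$, so we can assume that every $\varepsilon_j$ is $1$.

The right side of \eqref{Joyce solution} is also a bounded solution of \eqref{Joyce equations}. On the $j$th edge its value is
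\[
\frac1{4\pi}\big(u_1+u_k+(u_j-u_1)-(u_k-u_j)\big)=\frac{u_j}{2\pi}.
\]
Now apply Lemma \ref{Liouville} to each component of the difference.
\end{proof}

\section{The proof of Theorem A}\label{proof}
\subsection{Joyce's construction}
Since there are no cone points, $M^\circ\to\hp$ is a principal $F$-bundle. By Lemma \ref{orthogonal}, the planes orthogonal to the orbits form a flat connection, and a parallel section identifies $M^\circ$ with $\hp\times F$. The fields $y\partial_x,y\partial_y,P,Q$ are then $g$-orthogonal and of equal length. They are orthonormal for \eqref{Joyce metric}, so $g$ is conformal to that metric on $M^\circ$. By Propositions \ref{disc} and \ref{solution}, $P$ and $Q$ are given by \eqref{Joyce solution}, with data satisfying \eqref{convexity}.

It remains to compare the compactifications. Joyce's orbifold $M'$ is $N\times F$, with the circle $\exp(\R u_j)$ collapsed over the $j$th edge and all of $F$ collapsed over each corner. Its charts over $\partial N$ are the polar coordinate charts
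\begin{equation}\label{Joyce chart}
(r_1,\theta_1,r_2,\theta_2)\longmapsto(n,\ t+\theta_1X_1+\theta_2X_2),\qquad t\in F,
\end{equation}
where $n\in N$ has boundary coordinate $r_1+ir_2$ (edge) or $(r_1+ir_2)^2$ (corner), and the $X_j$ are related to the weights as in Section \ref{orbit space}.

By Lemma \ref{charts}, $M$ has adapted charts with these same boundary coordinates and with $A_1=A_2=0$. In such a chart, the part of $S$ where $\rho_1,\rho_2>0$ is connected and horizontal, so it lies in a single leaf $\hp\times\{t\}$. The chart is therefore given by \eqref{Joyce chart}. In particular the parallel section extends continuously to $N$, and it induces an equivariant bijection $M'\to M$ that is the identity in these charts. This is a diffeomorphism of orbifolds. It is conformal on a dense set, and hence everywhere. This proves part (iii).

\subsection{The universal cover}
Let $\tilde M$ be the universal orbifold cover of $M$. The action of the vector group $\f$ lifts to it. Since $M\setminus M^\circ$ has codimension two, the preimage of $M^\circ$ is connected and dense. It is therefore $\hp\times\f/\Lambda'$ for a subgroup $\Lambda'\subset\Lambda$, and the deck group is $\Lambda/\Lambda'$. Near the $j$th edge, the loop generated by $u_j$ bounds a disc in an adapted chart, so $u_j\in\Lambda'$. As $u_1$ and $u_2$ are independent, $\Lambda'$ has finite index. By density, the torus $\f/\Lambda'$ acts on $\tilde M$, and $M$ is the quotient by its finite subgroup $\Lambda/\Lambda'$. This proves part (i).

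\subsection{The intersection form}
The link between \eqref{convexity} and definiteness is due to Joyce \cite{J95} and, for orbifolds, to Calderbank and Singer \cite{CS06}. We include a direct calculation of the implication we need.

Represent a class in $H^2(M;\R)$ by an invariant closed form $\omega$. By part (i), $H^1(M;\R)=0$. So there is a map $\mu:M\to\f^*=\R^2$, invariant after averaging, with $\iota_X\omega=-d\langle\mu,X\rangle$ for all $X\in\f$. On $M^\circ$, the form $\omega-\sum d\mu_j\wedge dt_j$ is pulled back from $\hp$. Hence
\[
\int_M\omega^2=-2\int_Nd\mu_1\wedge d\mu_2=-\oint_{\partial N}(\mu_1\,d\mu_2-\mu_2\,d\mu_1).
\]
Along the $j$th edge $\langle\mu,u_j\rangle$ is constant. Thus $\mu(\partial N)$ is a closed polygon with sides $s_ju_j^\perp$, where $s_j\in\R$ and $\perp$ denotes rotation through a right angle. Consequently
\[
\sum_js_ju_j=0,\qquad\int_M\omega^2=\sum_{j<l}s_js_l\;u_l\wedge u_j.
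\]
By \eqref{convexity}, after a rotation of $\R^2$ we can write $u_j=n_j(m_j,1)$ with real numbers $n_j>0$ and $m_1<\dots<m_k$. Put $\sigma_p=\sum_{j\leq p}s_jn_j$, so that $\sigma_k=0$. Writing $m_l-m_j$ as a sum of consecutive differences, we obtain
\[
\int_M\omega^2=\sum_{j<l}s_jn_js_ln_l(m_l-m_j)=-\sum_{p=1}^{k-1}(m_{p+1}-m_p)\,\sigma_p^2\leq0.
\]
The intersection form is non-degenerate by Poincar\'e duality \cite{S56}, so it is negative-definite. This proves part (ii) and completes the proof of Theorem A. \qed

\begin{TR}
If $M$ is a manifold, the two weights at a corner generate $\Lambda$, so $\Lambda'=\Lambda$ and $M$ is simply-connected. By Orlik and Raymond \cite{OR70}, $M$ is then a connected sum of copies of $S^4$, $\mathbb{CP}^2$, $\cpbar$ and $S^2\times S^2$. Part (ii) leaves only $S^4$ and $\cpbar\#\dots\#\cpbar$, which recovers the form of the theorem in \cite{F00}.
\end{TR}

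\begin{thebibliography}{99}
\bibitem{AHS78} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.
\bibitem{C14} D. M. J. Calderbank, \emph{Integrable background geometries}, SIGMA \textbf{10} (2014), 034.
\bibitem{CS04} D. M. J. Calderbank and M. A. Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. \textbf{156} (2004), 405--443.
\bibitem{CS06} D. M. J. Calderbank and M. A. Singer, \emph{Toric self-dual Einstein metrics on compact orbifolds}, Duke Math. J. \textbf{133} (2006), 237--258.
\bibitem{DF06} S. K. Donaldson and J. Fine, \emph{Toric anti-self-dual 4-manifolds via complex geometry}, Math. Ann. \textbf{336} (2006), 281--309.
\bibitem{F00} A. Fujiki, \emph{Compact self-dual manifolds with torus actions}, J. Differential Geom. \textbf{55} (2000), 229--324.
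\bibitem{HS91} A. Haefliger and \'E. Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. \textbf{9} (1991), 37--59.
\bibitem{J95} D. D. Joyce, \emph{Explicit construction of self-dual 4-manifolds}, Duke Math. J. \textbf{77} (1995), 519--552.
\bibitem{OR70} P. Orlik and F. Raymond, \emph{Actions of the torus on 4-manifolds. I}, Trans. Amer. Math. Soc. \textbf{152} (1970), 531--559.
\bibitem{S56} I. Satake, \emph{On a generalization of the notion of manifold}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.
\bibitem{S57} I. Satake, \emph{The Gauss--Bonnet theorem for V-manifolds}, J. Math. Soc. Japan \textbf{9} (1957), 464--492.
\bibitem{SD19} R. Sena-Dias, \emph{Uniqueness among scalar-flat K\"ahler metrics on non-compact toric 4-manifolds}, arXiv:1908.09789.
\bibitem{We21} B. Weber, \emph{A classification of scalar-flat toric K\"ahler instantons in dimension 4}, arXiv:2104.00892.
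\bibitem{Wh43} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.
\bibitem{W08} D. Wright, \emph{Compact anti-self-dual orbifolds with torus actions}, arXiv:0805.2361.
\end{thebibliography}

\end{document}
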